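# Parameterized Picard–Vessiot extensions: a necessary and sufficient condition on the constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wibmer proved that every linear difference-differential system with one parameter derivation has a parameterized Picard–Vessiot ring whose constants are finite over the constants $k$ of the base field. For any number of commuting parameter derivations $\Pi$, we prove that this conclusion holds for all systems if and only if $k$ has injective dimension at most one over the ring of differential operators $k[\Pi]$. Under this condition every ordinary Picard–Vessiot ring extends to a parameterized one with the same constants. We also determine exactly the fields $k$ for which no new constants are ever needed. Algebraically closed constants do not suffice for two parameters, even for a first-order scalar equation. They do suffice, for any number of parameters, when the ordinary Galois group is reductive with finite centre.

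## 1. Introduction

### 1.1. Setting

All fields have characteristic zero. Fix a nonempty set of operators $\Phi=\Sigma\cup\Delta$ and a finite set $\Pi=\{\partial_1,\dots,\partial_m\}$. A *$\Phi\Pi$-ring* is a commutative ring on which $\Sigma$ acts by automorphisms and $\Delta\cup\Pi$ by derivations, all commuting. We write $R^\Phi$ for the *constants*, the elements fixed by $\Sigma$ and killed by $\Delta$. A nonzero ring is *$\Phi$-simple* if $\Phi$ maps no nonzero proper ideal into itself.

Let $K$ be a $\Phi\Pi$-field. Then $k=K^\Phi$ is a $\Pi$-field. A *system* over $K$ is
$$
\sigma(Y)=A_\sigma Y\quad(\sigma\in\Sigma),\qquad \delta(Y)=B_\delta Y\quad(\delta\in\Delta),\tag{1}
$$
with $A_\sigma\in \mathrm{GL}_n(K)$ and $B_\delta\in \mathrm M_n(K)$. We always assume integrability: the operators that (1) defines on $K[X,1/\det X]$ commute, where $X$ is a matrix of indeterminates. A *fundamental matrix* is an invertible matrix solution $Z$. Our terminology follows [Wi].

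* A *PV ring* is a $\Phi$-simple $K$-$\Phi$-algebra $R_0=K[Z,1/\det Z]$. The parameters play no role here.
* A *$\Pi$-PV ring* is a $\Phi$-simple $K$-$\Phi\Pi$-algebra $R=K\{Z,1/\det Z\}_\Pi$.
* A *$\Pi$-PV extension* is a $K$-$\Phi\Pi$-algebra $L=K\langle Z\rangle_\Pi$ that is a $\Sigma$-simple finite product of fields and satisfies $L^\Phi=k$.

### 1.2. Previous results

The known existence theorems with a hypothesis on $k$ alone are the following.

* Cassidy and Singer [CS] for $\Sigma=\emptyset$, and Hardouin and Singer [HS] in general: $\Pi$-PV extensions exist if $k$ is differentially closed.
* Wibmer [Wi, Theorem 8]: if $m=1$, there is a $\Pi$-PV ring whose constants are finite over $k$.
* León Sánchez and Nagloo [LN, §3]: for differential systems, $\Pi$-PV extensions exist if $k$ is differentially closed with respect to $m-1$ of the $m$ parameters.

There is also a relative theorem of Gillet, Gorchinskiy and Ovchinnikov [GGO, Theorem 2.5], extended in [LN] and refined in [LP]. For differential systems it gives existence when $k$ is existentially closed in $K$ *as a differential field*.

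### 1.3. New results

Let $D=k[\Pi]$ be the ring of linear differential operators over $k$. It has left $k$-basis $\{\partial^\alpha:\alpha\in\mathbb N^m\}$, whether or not the $\partial_i$ act independently on $k$. It is a Noetherian domain, and $k$ is a left $D$-module. Consider the condition that $k$ has injective dimension at most one:
$$
\operatorname{Ext}^2_D(N,k)=0\quad\text{for every left $D$-module }N.\tag{H}
$$

**Theorem A.** *For a $\Pi$-field $k$ the following are equivalent.*

1. *The field $k$ satisfies* (H).
2. *For every $\Phi\Pi$-field $K$ with $K^\Phi=k$ and every system over $K$, each PV ring $R_0$ is contained in a $\Pi$-PV ring $R$ with the same fundamental matrix, such that $R^\Phi=R_0^\Phi$ and $R$ is a polynomial ring over $R_0$.*
3. *For every $\Phi\Pi$-field $K$ with $K^\Phi=k$, every system over $K$ has a $\Pi$-PV ring whose constants are finite over $k$.*

Recall that $\operatorname{cd}k\le1$ if and only if every finite extension of $k$ has trivial Brauer group [Se, II.3.1].

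**Theorem B.** *Every system over every $\Phi\Pi$-field with constants $k$ has a $\Pi$-PV extension if and only if $k$ satisfies* (H) *and $\operatorname{cd}k\le 1$.*

The next theorem does not assume (H).

**Theorem C.** *Let $R_0$ be a PV ring with constants $k$ and Galois group $G$. Suppose that some finite subgroup of $G(k)$ fixes no nonzero vector of $\operatorname{Lie}G$. Then $R_0$ is contained in a $\Pi$-PV ring with constants $k$, and the system has a $\Pi$-PV extension.*

*In particular, this holds for every $m$ if $k$ is algebraically closed, $G^\circ$ is reductive and the centre of $G$ is finite.*

These results compare with §1.2 as follows.

* For $m=1$, condition (H) is automatic, so Theorem A(3) is Wibmer's theorem. Theorem A(2) is stronger: one parameter never forces any additional constants. For an ordinary differential equation with one parameter, it therefore suffices that $k$ be existentially closed in $K$ *as a pure field* (Corollary 6.3).
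* Condition (H) holds if $k$ solves the consistent *linear* systems for $m-1$ of the parameters. It also holds for certain algebraically closed fields in which none of the $\partial_i$ is surjective (Proposition 2.2). Thus Theorem B strictly extends the linear case of the theorem of [LN], and it covers difference equations as well.
* For $m\ge2$, Wibmer's conclusion fails for $k=\overline{\mathbb C(t_1,\dots,t_m)}$. The explicit example in §8 also answers a question of [LN] in the negative.

Theorems A and B cannot be improved by any hypothesis on $k$ alone. They do not subsume the relative theorem of [GGO] for $m\ge2$, or the nonlinear results of [LN].

**Method and credit.** We first construct the desired ring without any action of $\Pi$. We then seek commuting lifts of the $\partial_i$ in a Lie algebroid of derivations of that ring. Extending a parameter derivation after constructing the solutions is an idea used in [LN]. The Atiyah-extension viewpoint comes from [GGO], and curvature appears as an obstruction to isomonodromy in [GO]. The main new step is the splitting theorem of §5, which reduces the nonlinear curvature equation to (H). Its proof adapts the Engel subalgebras of finite-dimensional Lie theory [Ba].

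## 2. The condition (H)

For a $D$-module $N$, equip $V=\operatorname{Hom}_k(N,k)$ with the commuting operators $\nabla_iv=\partial_i\circ v-v\circ\partial_i$.

**Lemma 2.1.** *The Koszul cochain complex of $\nabla_1,\dots,\nabla_m$ on $V$ computes $\operatorname{Ext}^\bullet_D(N,k)$. Condition* (H) *is equivalent to each of the following.*

(H′) *Every exact sequence of $D$-modules $0\to k\to E\to I\to0$, with $I$ a left ideal of $D$, splits.*

(H″) *For every $N$, every antisymmetric family $\omega_{ij}\in V$ with $\nabla_i\omega_{jl}+\nabla_j\omega_{li}+\nabla_l\omega_{ij}=0$ has the form $\omega_{ij}=\nabla_iv_j-\nabla_jv_i$ with $v_i\in V$.*

*Proof.* The free $D$-module $D\otimes_kN$ has the commuting endomorphisms
$$P\otimes e\mapsto P\partial_i\otimes e-P\otimes\partial_ie .$$
On the associated graded module for the order filtration, they become multiplication by the variables on $k[z_1,\dots,z_m]\otimes_kN$. Their Koszul complex is therefore a free resolution of $N$. Applying $\operatorname{Hom}_D(-,k)$ gives the first assertion, and hence (H)$\Leftrightarrow$(H″).

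By Baer's criterion, (H) can be tested on the modules $D/I$. Since $\operatorname{Ext}^2_D(D/I,k)=\operatorname{Ext}^1_D(I,k)$, we get (H)$\Leftrightarrow$(H′). ∎

We shall use the following construction. Let $E$ be a $D$-module containing $k$ as a submodule, and write $\varepsilon\in E$ for $1\in k$. The $\partial_i$ extend to commuting derivations of $\operatorname{Sym}_kE$. Put
$$k(E)=\operatorname{Frac}\big(\operatorname{Sym}_kE/(\varepsilon-1)\big).$$
This is a $\Pi$-field extension of $k$ containing $E$ as a $D$-submodule. If $\{\varepsilon\}\cup\{e_\mu\}$ is a $k$-basis of $E$, then $k(E)$ is the rational function field in the $e_\mu$.

**Proposition 2.2.**

(a) *Condition* (H) *holds if $m\le1$.*

(b) *It holds if $k$ is injective over $D^*=k[\partial_1,\dots,\partial_{m-1}]$. This is the case if $k$ is differentially closed for $\partial_1,\dots,\partial_{m-1}$.*

(c) *Every $\Pi$-field $k$ has an algebraically closed extension $k'$ satisfying* (H) *and*
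$$P(k')\cap k=P(k)\quad\text{for all }P\in D.\tag{2}$$

For $k=\mathbb C(t_1,\dots,t_m)$ with $\partial_i=\partial/\partial t_i$, the field $k'$ in (c) solves none of the equations $\partial_iy=1/t_i$.

*Proof.* (a) Condition (H″) is vacuous.

(b) The Koszul complex of $\nabla_1,\dots,\nabla_{m-1}$ has cohomology only in degree $0$. The full complex is the shifted cone of $\nabla_m$ on it, so its $H^2$ vanishes.

For the second claim, let $h\colon J\to k$ be $D^*$-linear, where $J$ is a left ideal with generators $P_1,\dots,P_s$. Put $E=(k\oplus D^*)/\{(h(P),-P):P\in J\}$. The equations $P_jy=h(P_j)$ have a solution in $E\subset k(E)$, hence one in $k$. Baer's criterion now gives injectivity.

(c) Property (2) is preserved in towers and in unions of chains. It holds for algebraic extensions, because the normalized trace is a $D$-linear retraction onto $k$.

It also holds for $k(E)/k$ when $E$ is as in (H′). Indeed, as modules over the domain $k(E)[\Pi]$,
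$$\Omega_{k(E)/k}\cong k(E)\otimes_kI\subset k(E)[\Pi].$$
If $P\neq0$ and $Py\in k$, then $P\,dy=0$. Hence $dy=0$ and $y\in k$. Moreover, the inclusion $E\subset k(E)$ shows that the class of $E$ vanishes in $\operatorname{Ext}^1_D(I,k(E))$.

For any $\Pi$-field extension $l/k$, the ring $l[\Pi]$ is a free right $D$-module. Therefore
$$\operatorname{Ext}^1_{l[\Pi]}(l[\Pi]I,\,l)=\operatorname{Ext}^1_D(I,l).\tag{3}$$
Put $k_0=k$. Given $k_j$, iterate the construction $k(E)$ transfinitely and then take an algebraic closure. This gives $k_{j+1}$, satisfying (2) over $k_j$, over which every sequence as in (H′) defined over $k_j$ splits.

Let $k'=\bigcup k_j$. Every left ideal of $k'[\Pi]$ is generated over some $k_j$. By Noetherianity, the right side of (3) commutes with directed unions in $l$. So every sequence as in (H′) over $k'$ comes from some $k_j$, and therefore splits. ∎

## 3. Constructing the ring

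The first three lemmas are classical. We include proofs because the constants are arbitrary and the rings may have zero divisors.

**Lemma 3.1.** *Let $R$ be $\Phi$-simple. Then $c=R^\Phi$ is a field. If $V$ is a $c$-vector space with trivial $\Phi$-action, every $\Phi$-stable $R$-submodule $M\subset R\otimes_cV$ equals $R\otimes_c(M\cap V)$.*

*Proof.* A nonzero constant generates a $\Phi$-ideal, so it is a unit.

Dividing by $R\otimes_c(M\cap V)$, we may assume $M\cap V=0$. Suppose $M\ne0$. Choose a minimal set $v_1,\dots,v_s$ from a basis of $V$ such that $M\cap\bigoplus Rv_j\ne0$. The first coordinates of the elements of this intersection form a nonzero $\Phi$-ideal. So the intersection contains an element $w$ with first coordinate $1$. By minimality, all $\sigma w-w$ and $\delta w$ vanish. Thus $0\neq w\in M\cap V$, a contradiction. ∎

**Lemma 3.2.** *Every system has a PV ring. Every PV ring $R_0$ is reduced, and $c=R_0^\Phi$ is finite over $k$.*

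*Proof.* For existence, divide $K[X,1/\det X]$ by a maximal $\Phi$-ideal. The nilradical of $R_0$ is a $\Phi$-ideal, so it is zero.

By Lemma 3.1 applied to $K$, the map $K\otimes_kc\to R_0$ is injective. Suppose $z\in c$ is transcendental over $k$, and hence over $K$. By Chevalley's theorem, the image of $\operatorname{Spec}R_0\to\operatorname{Spec}K[z]$ is cofinite. This is impossible, since $z-q$ is a unit for every $q\in\mathbb Q$. So $K\otimes_kc$ is integral over $K$.

Finally, $R_0$ embeds in a finite product of finitely generated field extensions of $K$. In such a product the elements integral over $K$ form a finite-dimensional space. ∎

The next lemma is a form of the Ostrowski–Kolchin argument for adjoining primitives.

**Lemma 3.3.** *Let $R$ be a $\Phi$-simple $\mathbb Q$-algebra with constants $c$. Let the polynomial ring $P=R[u_1,\dots,u_s]$ be a $\Phi$-ring extension with $\sigma u_j-u_j\in R$ and $\delta u_j\in R$ for all $\sigma,\delta,j$. Put $W=R+\sum cu_j$, and let $W'$ be a $c$-linear complement of $c$ in $W^\Phi$. Then $P/(W')$ is a polynomial ring over $R$, is $\Phi$-simple, and has constants $c$.*

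*Proof.* We have $W'\cap R=0$. After a $c$-linear change of variables and a translation by elements of $R$, the space $W'$ is spanned by some of the $u_j$. Deleting these variables reduces us to the case $W^\Phi=c$.

The derivations $\partial/\partial u_j$ commute with $\Phi$. If $P$ had a constant of positive degree, differentiating would give a constant of degree one. Its linear coefficients would be constants as well, so it would lie in $W^\Phi\setminus c$. Hence $P^\Phi=c$.

Let $J$ be a nonzero $\Phi$-ideal. Fix a monomial order refining the degree, and let $\mu$ be the least leading monomial of a nonzero element of $J$. For any monomial $\nu$, both $\sigma\nu-\nu$ and $\delta\nu$ have lower degree than $\nu$. So the coefficients of $\mu$ in the elements of $J$ involving only monomials $\le\mu$ form a nonzero $\Phi$-ideal of $R$. Hence some $p\in J$ has leading term $1\cdot\mu$. By minimality, $\sigma p-p=\delta p=0$. Thus $p\in c^\times$ and $J=P$. ∎

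Fix a system and a PV ring $R_0=K[Z,1/\det Z]$ with constants $c$. Let
$$S=K\{X,1/\det X\}_\Pi,\qquad S_d=K[\partial^\alpha X\ (|\alpha|\le d),\,1/\det X],$$
where $X$ is a matrix of $\Pi$-indeterminates. Let $\Phi$ act on $S$, commuting with $\Pi$, so that $X$ solves (1). Each $S_d$ is a $\Phi$-subring.

**Proposition 3.4.** *There are a $\Phi$-simple ring $R\supset R_0$ and a surjective $K$-$\Phi$-homomorphism $\pi\colon S\to R$ such that $\pi(X)=Z$, $R^\Phi=c$, and $R$ is a polynomial ring over $R_0$.*

*If $c=k$ and $F$ is a finite group of $K$-$\Phi$-automorphisms of $R_0$, then $R$ can be chosen so that the action of $F$ extends to an action on $R$ by $K$-$\Phi$-automorphisms.*

*Proof.* For $|\alpha|=d\ge1$ put $U_\alpha=X^{-1}\partial^\alpha X$. Then $S_d$ is the polynomial ring over $S_{d-1}$ in the entries of the $U_\alpha$. By the Leibniz rule, the matrices $\sigma(\partial^\alpha X)-A_\sigma\partial^\alpha X$ and $\delta(\partial^\alpha X)-B_\delta\partial^\alpha X$ have entries in $S_{d-1}$. Hence so do $\sigma U_\alpha-U_\alpha$ and $\delta U_\alpha$.

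Start with $S_0\to R_0$. Given $S_{d-1}\to R_{d-1}$, apply Lemma 3.3 to $P=R_{d-1}\otimes_{S_{d-1}}S_d$, and put $R_d=P/(W')$. The union $R=\bigcup R_d$ has the required properties.

For the last assertion, write $\gamma(Z)=Zg_\gamma$ with $g_\gamma\in\mathrm{GL}_n(k)$ for $\gamma\in F$. Then $X\mapsto Xg_\gamma$ defines an action of $F$ on $S$ by $K$-$\Phi\Pi$-automorphisms, preserving each $S_d$. The entries of $\gamma(U_\alpha)-g_\gamma^{-1}U_\alpha g_\gamma$ lie in $S_{d-1}$. By induction, $F$ acts on $P$ and preserves $W$ and the finite-dimensional space $W^\Phi$. By Maschke's theorem we can choose $W'$ to be $F$-stable. ∎

We keep the notation $R_d=\pi(S_d)$. The kernel of $\pi$ need not be stable under $\Pi$.

## 4. The algebroid of lifts

Give $k\Pi=\bigoplus_ik\partial_i$ the bracket $[a\partial_i,b\partial_j]=a\partial_i(b)\partial_j-b\partial_j(a)\partial_i$.

**Definition 4.1.** A *complete algebroid* is a $k$-vector space $\mathfrak a$ with a Lie bracket over $\mathbb Q$, a bracket-preserving $k$-linear surjection $\rho\colon\mathfrak a\to k\Pi$, and $k$-subspaces $\mathfrak g=\ker\rho\supset\mathfrak g_0\supset\mathfrak g_1\supset\cdots$, such that:

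(i) $[x,\lambda y]=\lambda[x,y]+\rho(x)(\lambda)\,y$ for $\lambda\in k$;

(ii) each $\mathfrak a/\mathfrak g_d$ is finite-dimensional, and $\mathfrak a=\varprojlim\mathfrak a/\mathfrak g_d$;

(iii) $[\mathfrak g,\mathfrak g_d]\subset\mathfrak g_d$ and $[\mathfrak a,\mathfrak g_{d+1}]\subset\mathfrak g_d$.

Let $R$ be as in Proposition 3.4. Let $\mathfrak a(R)$ be the set of pairs $(\xi,a)$, where $a\in k\Pi$ and $\xi$ is a derivation of $R$ that commutes with $\Phi$ and acts on $K$ as $a$. Use the componentwise bracket, and put
$$\rho(\xi,a)=a,\qquad \mathfrak g_d=\{(\xi,0):\xi(R_d)=0\}.$$

**Proposition 4.2.** *$\mathfrak a(R)$ is a complete algebroid.*

*Proof.* Property (i) is immediate. The rest takes three steps.

*Step 1: derivations of $S_d$.* Let $\tau=(\tau_1,\dots,\tau_m)$ be formal variables. For $f\in S$ put $f^\sharp=\sum_\alpha\partial^\alpha(f)\tau^\alpha/\alpha!$. This defines a ring homomorphism $S\to S[[\tau]]$. With all operators acting coefficientwise,
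$$\sigma(X^\sharp)=A_\sigma^\sharp X^\sharp,\qquad\delta(X^\sharp)=B_\delta^\sharp X^\sharp.\tag{4}$$
For $C\in\mathrm M_n(\mathbb Q[\tau])$, define a $K$-derivation $\eta_C$ of $S$ by $\eta_C(X^\sharp)=X^\sharp C$. It preserves every $S_d$. By (4), it commutes with $\Phi$.

Let $M_d$ be the $R$-module of pairs $(\xi,a)$, where $a\in R^m$ and $\xi\colon S_d\to R$ is a derivation along $\pi$ with $\xi|_K=\sum a_i\partial_i$. Let $\Phi$ act on $M_d$ by
$$\sigma(\xi,a)=(\sigma\xi\sigma^{-1},\sigma a),\qquad\delta(\xi,a)=(\delta\xi-\xi\delta,\delta a).$$
The constants of $M_d$ are the pairs in which $\xi$ commutes with $\Phi$ and $a\in c^m$.

A $K$-derivation $S_d\to R$ is given by an arbitrary value of $\xi(X^\sharp)$ modulo $(\tau)^{d+1}$, and $\pi(X^\sharp)$ is invertible. So $M_d$ has the following $R$-basis of constants:
$$(\pi\partial_i,e_i)\quad(1\le i\le m),\qquad(\pi\eta_C,0)\quad(C=E_{pq}\tau^\alpha,\ |\alpha|\le d).\tag{5}$$
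Here the $e_i$ are the standard vectors and the $E_{pq}$ are the matrix units. Thus $M_d=R\otimes_cM_d^\Phi$, and (5) is a $c$-basis of $M_d^\Phi$.

*Step 2: derivations of $R_d$.* Let $M'_d\subset M_d$ consist of the pairs in which $\xi$ kills $S_d\cap\ker\pi$, so that $\xi$ is a derivation $R_d\to R$. This is a $\Phi$-stable submodule. By Lemma 3.1, $M'_d=R\otimes_cV_d$ with $V_d=(M'_d)^\Phi$.

We claim that the projection $V_d\to c^m$ is onto. Let $Q$ be its image, so that the image of $M'_d$ in $R^m$ is $R\otimes_cQ$. The ring $R_d$ is reduced and finitely generated over $K$. Its total ring of fractions is therefore a finite product of field extensions of $K$, and $\partial_i|_K$ extends to a derivation of that product. Clearing denominators on finitely many generators gives a derivation of $R_d$ that restricts to $r\partial_i$ on $K$, for some $r\ne0$. Thus $re_i\in R\otimes_cQ$, which forces $e_i\in Q$. This proves the claim.

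*Step 3: the limit.* Put $\mathfrak a_d=\{(\xi,a)\in V_d:a\in k^m\}$, and identify $k^m$ with $k\Pi$. Since $c/k$ is finite, $\mathfrak a_d$ is finite-dimensional over $k$. We have $\mathfrak a(R)=\varprojlim\mathfrak a_d$, and $\mathfrak g_d$ is the kernel of the projection to $\mathfrak a_d$. This gives (ii).

By Step 2, the fibres of $\mathfrak a_d\to k\Pi$ over a given element form an inverse sequence of nonempty finite-dimensional affine spaces. Its limit is nonempty by the Mittag-Leffler condition. So $\rho$ is onto.

Finally, elements of $\mathfrak a_d$ are $c$-linear combinations of (5), and $c\subset R_0$. Hence $\xi(R_d)\subset R_{d+1}$ for every $(\xi,a)\in\mathfrak a(R)$, and $\xi(R_d)\subset R_d$ if $a=0$. These inclusions imply (iii). ∎

## 5. The splitting theorem

We use two standard facts about linearly compact vector spaces, that is, inverse limits of finite-dimensional discrete spaces [Le, Ch. II, §6].

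* A chain of nonempty closed affine subspaces has nonempty intersection.
* Closed subspaces and quotients by them are linearly compact, and every linearly compact space is the full dual of its continuous dual.

**Theorem 5.1.** *If $k$ satisfies* (H), *then every complete algebroid $\mathfrak a$ contains commuting elements $x_1,\dots,x_m$ with $\rho(x_i)=\partial_i$.*

*Proof.* Give $\mathfrak a$ the linearly compact topology defined by the $\mathfrak g_d$. By (iii), the bracket is continuous. Call a closed $k$-subspace *transitive* if it is stable under the bracket and maps onto $k\Pi$. With the induced filtration, it is again a complete algebroid.

*Step 1: reduction to a minimal algebroid.* The intersection of a chain of transitive subspaces $\mathfrak b$ is transitive, by linear compactness applied to the sets $\mathfrak b\cap\rho^{-1}(\partial_i)$. By Zorn's lemma there is a minimal transitive subspace. We may therefore assume that $\mathfrak a$ has no proper transitive subspace.

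We will show that then $\mathfrak g=0$. This suffices, since $\rho$ is then an isomorphism.

*Step 2: each $\mathfrak g/\mathfrak g_d$ is nilpotent.* Let $x\in\mathfrak g$ and $\varphi=[x,-]$. Since $\rho(x)=0$, the map $\varphi\colon\mathfrak a\to\mathfrak a$ is $k$-linear. It preserves every $\mathfrak g_d$ and induces zero on $k\Pi$. Let $\mathfrak e_d$ be its generalized kernel on $\mathfrak a/\mathfrak g_d$, and put
$$\mathfrak e=\varprojlim\mathfrak e_d=\{y\in\mathfrak a:\varphi^s(y)\to0\text{ as }s\to\infty\}.$$
This is a closed subspace. By the Fitting decomposition, the maps $\mathfrak e_{d+1}\to\mathfrak e_d$ and $\mathfrak e_0\to k\Pi$ are onto. Hence $\rho(\mathfrak e)=k\Pi$.

For $y,z\in\mathfrak e$ we have
$$\varphi^s[y,z]=\sum_{j=0}^s\binom sj[\varphi^jy,\varphi^{s-j}z].$$
For fixed $d$ and large $s$, each bracket on the right has an entry in $\mathfrak g_{d+1}$, so the sum lies in $\mathfrak g_d$. Thus $[y,z]\in\mathfrak e$.

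So $\mathfrak e$ is transitive, and minimality gives $\mathfrak e=\mathfrak a$. Every element of the finite-dimensional $k$-Lie algebra $\mathfrak g/\mathfrak g_d$ is therefore ad-nilpotent. By Engel's theorem, this Lie algebra is nilpotent.

*Step 3: the abelian quotient.* Suppose $\mathfrak g\ne0$, and let $\mathfrak g'$ be the closure of $[\mathfrak g,\mathfrak g]$. It is a $k$-subspace and an ideal of $\mathfrak a$. For some $d$, the nilpotent Lie algebra $\mathfrak g/\mathfrak g_d$ is nonzero, and so differs from its derived algebra. Hence $V=\mathfrak g/\mathfrak g'\neq0$.

Choose $y_i\in\mathfrak a$ with $\rho(y_i)=\partial_i$. The maps $[y_i,-]$ induce continuous operators $\nabla_i$ on $V$ satisfying $\nabla_i(\lambda v)=\partial_i(\lambda)v+\lambda\nabla_iv$. They commute, because $[y_i,y_j]\in\mathfrak g$ acts trivially on $V$.

The continuous dual $N$ of $V$ is a $D$-module under
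$$(\partial_if)(v)=\partial_i(f(v))-f(\nabla_iv).$$
We have $V=\operatorname{Hom}_k(N,k)$, and under this identification the $\nabla_i$ are the operators of §2.

Let $\omega_{ij}\in V$ be the class of $[y_i,y_j]$. The Jacobi identity gives $\nabla_i\omega_{jl}+\nabla_j\omega_{li}+\nabla_l\omega_{ij}=0$. By (H″), there are $v_i\in V$ with $\omega_{ij}=\nabla_iv_j-\nabla_jv_i$. Lift $v_i$ to $\tilde v_i\in\mathfrak g$ and put $x_i=y_i-\tilde v_i$. Then $[x_i,x_j]\in\mathfrak g'$.

It follows that $\mathfrak b=\mathfrak g'+\sum kx_i$ is stable under the bracket. It maps onto $k\Pi$. It is closed, being the preimage of $\mathfrak g'$ under the continuous projection $\mathfrak a=\mathfrak g\oplus\bigoplus kx_i\to\mathfrak g$. But $\mathfrak b\cap\mathfrak g=\mathfrak g'\ne\mathfrak g$, contradicting minimality. ∎

## 6. The existence statements

Let $R_0\subset R$ and $\pi$ be as in Proposition 3.4.

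**Lemma 6.1.** *Let $R'$ be a $\Phi$-subring with $R_0\subset R'\subset R$. Suppose that $\xi_1,\dots,\xi_m$ are commuting derivations of $R'$ that commute with $\Phi$ and extend $\partial_1,\dots,\partial_m$ on $K$. Then $R'=R$, and these derivations make $R$ a $\Pi$-PV ring with fundamental matrix $Z$.*

*Proof.* Put $Y=\sum_\alpha\xi^\alpha(Z)\tau^\alpha/\alpha!$. Both $Y$ and $\pi(X^\sharp)$ are invertible solutions of (4) over $R[[\tau]]$. Hence $\pi(X^\sharp)=YC$ for some $C\in\mathrm{GL}_n(c[[\tau]])$.

Since $c\subset R_0$, the entries of all $\pi(\partial^\alpha X)$ lie in the $K$-algebra generated by $1/\det Z$ and the entries of the $\xi^\alpha(Z)$. This subalgebra of $R'$ is therefore all of $R$. We already know that $R$ is $\Phi$-simple. ∎

**Lemma 6.2.** *In the situation of Lemma 6.1, if $c=k$, then the total ring of fractions $L$ of $R$ is a $\Pi$-PV extension.*

*Proof.* The ring $R$ is polynomial over a reduced Noetherian ring. So it is reduced with finitely many minimal primes, and $L$ is a finite product of fields. The operators extend to $L$, which is $\Phi$-simple. Every ideal of $L$ is generated by an idempotent and is thus $\Delta$-stable. Hence $L$ is $\Sigma$-simple.

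If $f\in L^\Phi$, then $\{r\in R:rf\in R\}$ is a nonzero $\Phi$-ideal. So $f\in R^\Phi=k$. ∎

**Proof of Theorem A, (1)$\Rightarrow$(2)$\Rightarrow$(3).** Assume (H). By Proposition 4.2 and Theorem 5.1, the $\partial_i$ extend to commuting derivations of $R$ that commute with $\Phi$. Lemma 6.1 gives (2). Lemma 3.2 shows that (2) implies (3). ∎

**Proof of sufficiency in Theorem B.** By Theorem A(2) and Lemma 6.2, we only need an ordinary PV ring with constants $k$. This follows from three known results.

1. The $\Phi$-module of the system generates a Tannakian category over $k$. A Tannakian category with a tensor generator has a fibre functor over a finite extension of $k$ [De, Corollaire 6.20]. Its fibre functors thus form a gerbe whose automorphism groups are linear algebraic groups.
2. Over a perfect field of dimension at most one, every nonabelian $H^2$-class with coefficients in an algebraic group is neutral. This is a theorem of Grothendieck [Sp, Theorem 3.5]. So the category has a fibre functor over $k$.
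3. Fibre functors over $k$ correspond, up to isomorphism, to PV rings with constants $k$ [Ma, §6]. ∎

**Corollary 6.3.** *Let $\Phi=\{\delta\}$, and suppose that $k$ satisfies* (H), *for example that $m=1$. If $k$ is existentially closed in $K$ as a field, every system over $K$ has a $\Pi$-PV extension. If $k$ is real closed and $K$ is formally real, there is a formally real one.*

*Proof.* An ordinary PV field $L_0$ with constants $k$ exists by [GGO, Theorem 2.2]. In the real case it can be chosen formally real [CHP]. Apply Theorem A(2) and Lemma 6.2 to its PV ring. The resulting field is purely transcendental over $L_0$, so it is formally real if $L_0$ is. ∎

**Proof of Theorem C.** Recall that $G(k)$ is the group of $K$-$\Phi$-automorphisms of $R_0$. The Lie algebra $\operatorname{Lie}G$ consists of the $K$-derivations of $R_0$ commuting with $\Phi$, and the adjoint action is conjugation.

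Let $F\subset G(k)$ be finite with $(\operatorname{Lie}G)^F=0$. Choose $R$ equivariantly, as in Proposition 3.4. Then $F$ acts on $\mathfrak a(R)$ by conjugation, preserving the bracket and $\rho$. Averaging gives $F$-invariant elements $x_i$ with $\rho(x_i)=\partial_i$.

Put $\mathfrak h=\mathfrak g^F$. Then $[x_i,x_j]\in\mathfrak h$ and $[x_i,\mathfrak h]\subset\mathfrak h$. Let $R'$ be the $\Phi$-subring of elements killed by $\mathfrak h$. It contains $R_0$, because elements of $\mathfrak h$ restrict to elements of $(\operatorname{Lie}G)^F=0$. The two bracket relations show that the $x_i$ preserve $R'$ and commute on it. Lemmas 6.1 and 6.2 prove the first assertion.

Now let $k$ be algebraically closed, with $G^\circ$ reductive and the centre of $G$ finite. Let $T$ be a maximal torus. The identity component of $N_G(T)$ is $T$, so there is a finite subgroup $F_0$ with $N_G(T)=F_0T$ [BS, Lemme 5.11]. Choose a prime $p$ such that no root is trivial on the $p$-torsion subgroup $T[p]$. The group $F=F_0\,T[p]$ is finite, and
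$$(\operatorname{Lie}G)^F=(\operatorname{Lie}T)^{N_G(T)}.$$
An element of this space is fixed by the Weyl group. It is therefore killed by every root, and hence fixed by $G^\circ$. Since $G=G^\circ N_G(T)$, it lies in $(\operatorname{Lie}G)^G$. This is the Lie algebra of the centre of $G$, which is zero. ∎

## 7. Necessity

It suffices to treat $\Phi=\{\delta\}$ and $\Phi=\{\sigma\}$. Any further operators can act trivially on $K$, with $A_\sigma=1$ and $B_\delta=0$.

We use one elementary observation. Consider a rational function field $k(z_{\mu,j})$ with an operator that is trivial on $k$ and sends $z_{\mu,j}$ to $z_{\mu,j+1}$. Here $j\in\mathbb N$ for a derivation and $j\in\mathbb Z$ for an automorphism. *Its constants are $k$.* Indeed, if $g$ depends on $z_{\mu,j}$, with $j$ maximal for this $\mu$, then the image of $g$ depends on $z_{\mu,j+1}$.

**Proposition 7.1.** *Suppose* (H) *fails. Then there is a $2\times2$ system over a $\Phi\Pi$-field $K$ with $K^\Phi=k$ that has no fundamental matrix in any $K$-$\Phi\Pi$-algebra whose constants form an algebraic field extension of $k$.*

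*Proof.* By Lemma 2.1, there is a non-split sequence
$$0\to k\to E\xrightarrow{\ \ell\ }I\to0,\qquad I\subset D .$$
Put $\widetilde E=E\oplus\bigoplus_jDf_j$, where the $f_j$ are free generators, with $j\in\mathbb N$ in the differential case and $j\in\mathbb Z$ in the difference case. Define a $D$-linear map of $\widetilde E$ by, respectively,
$$\delta e=\ell(e)f_0,\quad\delta f_j=f_{j+1},\qquad\text{or}\qquad\sigma e=e+\ell(e)f_0,\quad\sigma f_j=f_{j+1}\qquad(e\in E).$$
It extends to a derivation, respectively an automorphism, of $K=k(\widetilde E)$ that is trivial on $k$ and commutes with $\Pi$.

Choose a $k$-basis $\{\varepsilon\}\cup\{e_\mu\}$ of $E$. Complete the $\ell(e_\mu)$ to a $k$-basis of $D$ by elements $P_\nu$. Together with $\varepsilon$, the images of the $e_\mu$ and the $P_\nu f_0$ under all $\delta^j$, respectively all $\sigma^j$, form a $k$-basis of $\widetilde E$. The observation above gives $K^\Phi=k$.

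Consider the system
$$\delta Y=\begin{pmatrix}0&f_0\\0&0\end{pmatrix}Y,\qquad\text{respectively}\qquad\sigma Y=\begin{pmatrix}1&f_0\\0&1\end{pmatrix}Y .$$
Suppose it has a fundamental matrix in a $K$-$\Phi\Pi$-algebra whose constants form an algebraic field extension $c/k$. The second row is nonzero and has entries in $c$. Dividing a suitable column by its second entry gives an element $y$ with $\delta y=f_0$, respectively $\sigma y=y+f_0$.

For each $e\in E$, the element $e-\ell(e)y$ is then a constant. So $e\mapsto e-\ell(e)y$ is a $D$-linear map $E\to c$ that is the identity on $k$. Composing with the normalized trace $c\to k$ splits the sequence, a contradiction. ∎

This proves (3)$\Rightarrow$(1) and completes the proof of Theorem A. It also shows that (H) is necessary in Theorem B. The next proposition completes the proof of Theorem B.

**Proposition 7.2.** *Suppose $\operatorname{cd}k>1$. Then there is a system over a $\Phi\Pi$-field $K$ with $K^\Phi=k$ that has no fundamental matrix in any $K$-$\Phi$-algebra with constants $k$.*

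*Proof.* Choose a central division algebra $\Lambda$ of degree $s>1$ over a finite extension $k'/k$. Put $n=s[k':k]$, so that $\dim_k\Lambda=sn>n$.

Let $K_0$ be the function field of the Weil restriction to $k$ of the Severi–Brauer variety of $\Lambda$. Then $K_0/k$ is regular, and $\Lambda\otimes_kK_0\cong\mathrm M_s(k'\otimes_kK_0)$. This gives a $k$-algebra homomorphism $\iota\colon\Lambda\to\mathrm M_n(K_0)$. Write $K_0$ as a finite extension of a rational function field $k(z)$, where $z$ is a tuple.

*Differential case.* Let $k\langle z\rangle$ be the field of $(\Pi\cup\{\delta\})$-rational functions in $z$, with $\delta(k)=0$. Put $K=K_0\otimes_{k(z)}k\langle z\rangle$. This field is purely transcendental over $K_0$ and finite over $k\langle z\rangle$. The derivations extend uniquely to $K$ and still commute. A $\delta$-constant of $K$ is algebraic over $k\langle z\rangle^\delta=k$, so $K^\delta=k$ by regularity.

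Since $\Lambda$ is a separable $k$-algebra, the derivation $\delta\circ\iota\colon\Lambda\to\mathrm M_n(K)$ is inner. So there is $B\in\mathrm M_n(K)$ with $\delta(\iota\lambda)=[B,\iota\lambda]$ for all $\lambda\in\Lambda$. Take the system $\delta Y=BY$.

*Difference case.* The same construction with $\Pi$ alone gives a $\Pi$-field $K_1\supset K_0$ that is regular over $k$. Let $K$ be the fraction field of $\bigotimes_{j\in\mathbb Z}K_1$, the tensor product being over $k$, and let $\sigma$ shift the factors. Embed $K_0$ in the factor $j=0$. A $\sigma$-invariant element lies in the subfields generated by two disjoint finite sets of factors. These are linearly disjoint over $k$, so $K^\sigma=k$.

The algebra $\Lambda\otimes_kK$ is simple, because $K/k$ is regular. By the Skolem–Noether theorem, there is $A\in\mathrm{GL}_n(K)$ with $\sigma(\iota\lambda)=A\,\iota(\lambda)A^{-1}$ for all $\lambda\in\Lambda$. Take the system $\sigma Y=AY$.

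In both cases, $Z^{-1}\iota(\lambda)Z$ is constant for any fundamental matrix $Z$. If the constants were $k$, this would make $k^n$ a nonzero vector space over $\Lambda$. That is impossible, since $n<\dim_k\Lambda$. ∎

## 8. An explicit counterexample

Let $m\ge2$ and $k=\overline{\mathbb C(t_1,\dots,t_m)}$, with $\partial_i=\partial/\partial t_i$. Put
$$K=k(x,u,v),\qquad u=\log(t_1x),\quad v=\log\big(t_2(1+x)\big),\qquad\delta=\partial/\partial x .$$
Formally, $x,u,v$ are indeterminates, $\delta(k)=0$, and
$$\delta x=1,\quad\delta u=\frac1x,\quad\delta v=\frac1{1+x},\quad\partial_1u=\frac1{t_1},\quad\partial_2v=\frac1{t_2}.$$
All other $\partial_ix$, $\partial_iu$ and $\partial_iv$ are zero. These derivations commute.

**Proposition 8.1.** *We have $K^\delta=k$, and the equation*
$$\delta y=\frac vx\,y\tag{6}$$
*has no invertible solution in any $K$-$\delta\Pi$-algebra with constants $k$.*

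*Proof.* No nontrivial $k$-linear combination of $1/x$ and $1/(1+x)$ is a derivative in $k(x)$. By Lemma 3.3, the ring $k(x)[u,v]$ is $\delta$-simple with constants $k$. As in Lemma 6.2, its fraction field has the same constants.

Suppose $y$ is an invertible solution of (6), and put
$$c_1=\frac{\partial_1y}{y},\qquad c_2=\frac{\partial_2y}{y}-\frac u{t_2}.$$
Then $\delta c_1=\partial_1(v/x)=0$ and $\delta c_2=\partial_2(v/x)-1/(t_2x)=0$. Thus $c_1,c_2\in k$, and
$$\partial_2c_1-\partial_1c_2=\frac1{t_1t_2}.$$
Applying the normalized trace gives a solution of this last equation in $\mathbb C(t_1,\dots,t_m)$. Expand it in $\mathbb C(t_3,\dots,t_m)((t_1))((t_2))$. The coefficient of $t_1^{-1}t_2^{-1}$ is $0$ on the left and $1$ on the right, a contradiction. ∎

By Theorem C, the ordinary Galois group of (6) is not finite, so it is $\mathbb G_m$. The hypothesis on the centre in Theorem C therefore cannot be dropped.

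The proof of the theorem of [LN] quoted in §1.2 uses a result of Kolchin. It says that one additional commuting derivation of a differential field extends to any differentially closed extension, still commuting with the given derivations. The authors remark in [LN, §3] that they do not know whether this holds for a finite commuting family. It does not.

**Corollary 8.2.** *Let $\widehat K$ be a differential closure of $(K,\delta)$, with $m=2$. Then $\partial_1$ and $\partial_2$ have no extensions to $\widehat K$ that commute with each other and with $\delta$.*

*Proof.* Since $k$ is algebraically closed, $\widehat K^\delta=k$. The field $\widehat K$ contains a nonzero solution of (6). Such extensions would contradict Proposition 8.1. ∎
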